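\documentclass{article}
\title{Asymptotics of the Betti numbers of matching and chessboard complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\let\P\undefined
\newcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\dx}{\mathrm{d}}
\newcommand{\mat}[4]{\begin{pmatrix} #1 & #2 \\ #3 & #4 \end{pmatrix}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Imm}{Im}
\allowdisplaybreaks

\begin{document}

\maketitle

\begin{abstract}
We determine the size of the rational homology of large matching and chessboard complexes, and its distribution over degrees. The total Betti number of the matching complex $M_n$ is asymptotic to $C n^{1/16}(n/e)^{n/2}$, and that of the chessboard complex $M_{n,n}$ to $C' n!\, n^{-1/8}$, with explicit constants. In both cases the Betti numbers have a Gaussian profile with variance of order $\log n$. We also treat rectangular boards of all shapes. The homology of $M_{m,n}$ moves into the top degree as $n-m$ crosses the window $2\sqrt{m} + O(m^{1/6})$, and the transition is governed by the Airy kernel.
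\end{abstract}

\section{Introduction and main results}

\paragraph{Background.} The \emph{matching complex} $M_n$ is the simplicial complex whose faces are the matchings of the complete graph $K_n$. The \emph{chessboard complex} $M_{m,n}$, $m \leq n$, is defined likewise from $K_{m,n}$. These complexes arise in finite group theory~\cite{gar, bouc}, in the colored Tverberg problem~\cite{zv, blvz}, and in the syzygies of Veronese and Segre embeddings~\cite{rr}. See~\cite{wac} for a survey.

Write $b_k(\Delta) = \dim \tilde H_{k-1}(\Delta; \mathbb{Q})$, so that $k$ counts the edges of a matching, and $B(\Delta) = \sum_k b_k(\Delta)$. Let $f^\lambda$ be the number of standard tableaux of shape $\lambda$ and $d(\lambda)$ the side of its Durfee square. Bouc~\cite{bouc} and Friedman--Hanlon~\cite{fh} proved, respectively, that
\begin{equation} \label{eq:bfh}
    b_k(M_n) = \sum_{\substack{\lambda \vdash n,\ \lambda = \lambda' \\ d(\lambda) = n-2k}} f^\lambda, \qquad
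    b_k(M_{m,n}) = \sum_{\substack{\nu \vdash k \\ \nu_{m-k} \geq n-k \geq \nu_{m-k+1}}} f^{\nu + (1^{m-k})} f^{\nu \cup (n-k)},
\end{equation}
where $\nu_0 = \infty$.

These formulas tell us which Betti numbers vanish, but not how large the others are. Quantitative results have concerned extreme degrees. Garst~\cite{gar} studied the top homology and showed that $M_{m,n}$ is Cohen--Macaulay exactly when $n \geq 2m-1$. Shareshian--Wachs~\cite{sw} and Jonsson~\cite{jon} bounded the ranks at and near the bottom degree. For $B$ itself, the Euler characteristic gives an oscillating lower bound, which is $O((n/e)^{n/2})$ for $M_n$ and $O(n!\, n^{-1/4})$ for $M_{n,n}$. Counting faces gives $B(M_n) = O((n/e)^{n/2} e^{\sqrt n})$, and Cauchy--Schwarz gives $B(M_{n,n}) \leq n!$. To our knowledge, neither the order of magnitude of $B$ nor its distribution over degrees was known. We determine both.

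The sums~\eqref{eq:bfh} resemble the Plancherel measure, which has Tracy--Widom fluctuations at the edge~\cite{bdj, boo, joh} and Gaussian fluctuations of logarithmic variance in the bulk~\cite{bs}. After poissonization they become determinantal point processes, as do the related measures of Rains~\cite[Section 7]{rai} and Petrov~\cite{pet}. The new difficulties are that the normalizing constant is itself the unknown, and that we have no monotonicity with which to remove the poissonization.

\paragraph{Outline.} The theorems are stated next. Section~\ref{sec:proof} contains the proofs, and Section~\ref{sec:rem} discusses their limits.

\paragraph{Main results.} Let $G$ be the Barnes function. For $|\Imm h| < \pi$ put $b = h/(2\pi\im)$ and
\begin{equation}
    \A(h) = \left( \frac{G(\frac12+2b) G(\frac12-2b) \Gamma(\frac14+b) \Gamma(\frac14-b)}{2\sqrt\pi} \right)^{1/2}, \qquad \B(h) = G(\tfrac32+b) G(\tfrac32-b).
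\end{equation}
Both are holomorphic and nonzero in this strip, and positive for real $h$.

\begin{thm} \label{thm:match}
As $n \to \infty$,
\begin{equation}
    B(M_n) \sim C\, n^{1/16} \left( \frac ne \right)^{n/2}, \qquad C = 2^{-5/8} \pi^{-1/4} G(\tfrac12) \Gamma(\tfrac14) = 1.065\ldots
\end{equation}
Let $\sigma^2 = \pi^{-2} \log (8\sqrt n)$ and define $h$ by $n - 2k = 2\sqrt n/\pi + h \sigma^2$. Uniformly for bounded $h$,
\begin{equation}
    \frac{b_k(M_n)}{B(M_n)} \sim \frac{2\, e^{-h^2\sigma^2/2}}{\sqrt{2\pi}\, \sigma} \cdot \frac{\A(h)}{\A(0)}\, e^{-h^2/\pi^2}.
\end{equation}
\end{thm}

Thus a degree $k$ chosen with probability $b_k/B$ is asymptotically normal, with center $n/2 - \sqrt n/\pi$ and variance $(\log n)/(8\pi^2)$.

For chessboard complexes we always let $m \to \infty$. The behavior depends on
\begin{equation}
    x = n-m, \qquad s_{m,n} = \frac{x - 2\sqrt m}{m^{1/6}}.
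\end{equation}
Put $\N = m!\, n!/\Gamma(\frac{m+n}{2} + 1)$. For $0 \leq x < 2\theta$ define
\begin{equation} \label{eq:param}
    \alpha = \arccos \frac{x}{2\theta}, \qquad \Phi = 2\theta \sin\alpha - x\alpha, \qquad \Lambda = 8\theta \sin^3 \alpha.
\end{equation}
When $\theta^2 = (m+n)/2$, the condition $s_{m,n} \to -\infty$ says that $x < 2\theta$ and $\Lambda \to \infty$.

\begin{thm} \label{thm:bulk}
Suppose $s_{m,n} \to -\infty$, and let $\theta^2 = (m+n)/2$. Then
\begin{equation}
    B(M_{m,n}) \sim G(\tfrac32)^2 \left( \frac{\sin\alpha}{2\pi^2\theta} \right)^{1/4} \N.
\end{equation}
Let $\sigma^2 = (\log \Lambda)/(2\pi^2)$ and define $h$ by $m - k = \Phi/\pi - 1/4 + h\sigma^2$. Uniformly for bounded $h$,
\begin{equation}
    \frac{b_k(M_{m,n})}{B(M_{m,n})} \sim \frac{e^{-h^2\sigma^2/2}}{\sqrt{2\pi}\, \sigma} \cdot \frac{\B(h)}{\B(0)}\, e^{-h^2 \sin^2\alpha/(2\pi^2)}.
\end{equation}
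\end{thm}

For square boards this reads $B(M_{n,n}) \sim 0.542\ldots \cdot n!\, n^{-1/8}$.

To cover the remaining shapes, let $K_{\Ai}(y,y') = \int_0^\infty \Ai(y+v) \Ai(y'+v) \dx v$ and, with $y_0 = s$,
\begin{equation} \label{eq:D}
    \D(s;t) = \sum_{k \geq 0} \frac{(-1-t)^k}{k!} \int_{(s,\infty)^k} \det \big[ \Ai(y_i),\, K_{\Ai}(y_i,y_1), \dots, K_{\Ai}(y_i,y_k) \big]_{i=0}^{k}\, \dx y_1 \cdots \dx y_k.
\end{equation}
By Fredholm's formulas this is $\det(1-\gamma K_{\Ai}) \cdot ((1-\gamma K_{\Ai})^{-1} \Ai)(s)$ on $L^2(s,\infty)$, with $\gamma = 1+t$. In particular $\D(s;0) = F_2(s)\, q_{HM}(s) > 0$, where $F_2$ is the Tracy--Widom GUE distribution and $q_{HM}$ is the Hastings--McLeod solution of Painlev\'e II~\cite{tw}.

\begin{thm} \label{thm:edge}
If $s_{m,n} \to s \in \mathbb{R}$, then, locally uniformly in $t \in \mathbb{C}$,
\begin{equation}
    \frac{m^{1/6}}{\N} \sum_{r \geq 0} b_{m-r}(M_{m,n})\, t^r \to \D(s;t), \qquad \text{and so} \qquad \frac{b_m(M_{m,n})}{B(M_{m,n})} \to \frac{F_2(s)\, q_{HM}(s)}{\D(s;1)}.
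\end{equation}
If $s_{m,n} \to +\infty$, then $B(M_{m,n}) \sim b_m(M_{m,n}) \sim \big| \sum_k (-1)^k k! \binom mk \binom nk \big|$.
\end{thm}

Every sequence of boards with $m \to \infty$ has a subsequence covered by Theorem~\ref{thm:bulk} or~\ref{thm:edge}. The share of the top degree rises from $0$ to $1$ near $n = m + 2\sqrt m$, far below Garst's threshold $2m-1$.

The theorems rest on asymptotics for two generating functions. Let $X(\lambda) = \{\lambda_i - i : i \geq 1\}$. If $x \notin X(\lambda)$, let $r(\lambda) = \#\{y \in X(\lambda) : y > x\}$ and define $\mu = \mu(\lambda)$ by $X(\mu) + 1 = X(\lambda) \cup \{x\}$. Then $|\mu| = |\lambda| + x$. The pairs $(\lambda, \mu)$ with $|\lambda| = m$ and $r(\lambda) = m-k$ are exactly the pairs of shapes in the second sum of~\eqref{eq:bfh}. With $s_\lambda = \theta^{|\lambda|} f^\lambda/|\lambda|!$ we therefore have
\begin{equation} \label{eq:gf}
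    \begin{split}
    T(\theta;t) &:= \sum_{\lambda = \lambda'} t^{d(\lambda)} s_\lambda = \sum_{n,k} b_k(M_n) \frac{\theta^n t^{n-2k}}{n!}, \\
    Z_x(\theta;t) &:= \sum_{\lambda:\, x \notin X(\lambda)} t^{r(\lambda)} s_\lambda s_{\mu} = \sum_{m,k} b_k(M_{m,m+x}) \frac{\theta^{2m+x} t^{m-k}}{m!\,(m+x)!}.
    \end{split}
\end{equation}

\begin{thm} \label{thm:pois}
For each compact subset of $\{|\Imm h| < \pi\}$ there is $c > 0$ such that, uniformly on it,
\begin{align}
    T(\theta;e^h) &= e^{\theta^2/2 + 2\theta h/\pi}\, (8\theta)^{1/8 + h^2/(2\pi^2)} \A(h) \big(1 + O(\theta^{-c})\big), && \theta \to \infty, \label{eq:T} \\
    Z_x(\theta;e^h) &= e^{\theta^2 + h(\Phi/\pi - 1/4)} \Lambda^{h^2/(4\pi^2)} \Big( \frac{\sin\alpha}{2\pi^2\theta} \Big)^{1/4} \B(h) \big(1 + O(\Lambda^{-c})\big), && \Lambda \to \infty. \label{eq:Z}
\end{align}
\end{thm}

\section{The proofs} \label{sec:proof}

We first prove Theorem~\ref{thm:pois} for certain non-real $t$, near $\im$ for $T$ and near $-1$ for $Z_x$. At these two points~\eqref{eq:gf} generates Euler characteristics. Reality of the zeros in $t$ then carries the asymptotics to $t > 0$, and a local limit theorem extracts coefficients. The letters $c, C$ denote positive constants.

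\paragraph{Determinantal structure.} For $t > 0$ let $\P_{\theta,t}$ be the probability measure on partitions $\lambda$ proportional to the summands of $T$, or of $Z_x$. Giambelli's formula gives $s_\lambda = \det[L(a_i,b_j)]$ in Frobenius coordinates $(a|b)$, where
\begin{equation}
    L(a,b) = \frac{\theta^{a+b+1}}{a!\, b!\, (a+b+1)}, \qquad \partial_\theta L = \mathbf{e}\mathbf{e}^T, \qquad \mathbf{e}_a = \frac{\theta^a}{a!} \qquad (a,b \geq 0).
\end{equation}
So $L$ is positive and trace class, and $T = \det(1+tL)$. In the matching case the set $\{a_i\}$ is determinantal under $\P_{\theta,t}$, with kernel $tL(1+tL)^{-1}$.

In the chessboard case, restrict to $\lambda$ with at most $N$ rows and put $y_i = \lambda_i - i$. Then
\begin{equation} \label{eq:ope}
    s_\lambda = \theta^{|\lambda|} \frac{\prod_{i<j \leq N} (y_i - y_j)}{\prod_{i \leq N} (y_i+N)!}, \qquad s_\mu = s_\lambda \frac{\theta^x}{(x+N)!} \prod_{i \leq N} |y_i - x|.
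\end{equation}
The restricted measure is thus an orthogonal polynomial ensemble. It converges to $\P_{\theta,t}$ as $N \to \infty$, together with all exponential moments of $|\lambda|$.

For a determinantal process with symmetric kernel, the number of points in a set is a sum of independent Bernoulli variables. Hence, as functions of $t$, both $T$ and $Z_x$ have the following property:
\begin{equation} \label{eq:rr}
    F(t)/F(1) \text{ is a locally uniform limit of products } \textstyle\prod_j (1 - p_j + p_j t), \quad p_j \in [0,1].
\end{equation}

Write $J_y = J_y(2\theta)$ for the Bessel function. Under the poissonized Plancherel measure $\P_0(\lambda) = e^{-\theta^2} s_\lambda^2$, the set $X(\lambda)$ is determinantal with kernel $K_0(y,y') = \sum_{k \geq 1} J_{y+k} J_{y'+k}$~\cite{boo, joh}. On $\{x, x+1, \dots\}$ this kernel is $H^2$, where $H = (J_{x+a+b+1})_{a,b \geq 0}$ has norm at most $1$. Put
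\begin{equation}
    \tau = \det(1-\gamma H^2), \qquad q = \big( (1-\gamma H^2)^{-1} \mathbf{j} \big)_0, \qquad \mathbf{j} = (J_{x+a})_{a \geq 0}.
\end{equation}

We compute $Z_x$ in the infinite wedge space~\cite{oko}, with sites labelled by $\Z$. Let $\Gamma_\pm$ be the vertex operators of the Plancherel specialization, so $\Gamma_- |\emptyset\rangle = \sum s_\lambda |\lambda\rangle$. The operator $\psi_x$ sends $|\lambda\rangle$ to $(-1)^{r(\lambda)} |\mu\rangle$ in charge one, or to zero if $x \in X(\lambda)$. With $\gamma = 1+t$ this gives
\[
    Z_x = \Big\langle \psi_0^* \Gamma_+ \psi_x \prod_{y \geq x} (1 - \gamma \psi_y \psi_y^*) \Gamma_- \Big\rangle = e^{\theta^2} \Big\langle \psi_0^* \tilde\psi_x \prod_{y \geq x} (1 - \gamma \tilde\psi_y \tilde\psi_y^*) \Big\rangle, \qquad \tilde\psi_y = \sum_k J_{y-k} \psi_k.
\]
The contractions are $\langle \psi_0^* \tilde\psi_y \rangle = J_y$ and $\langle \tilde\psi_y \tilde\psi_{y'}^* \rangle = K_0(y,y')$. By Wick's theorem and Fredholm's formulas, with $y_0 = x$,
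\begin{equation} \label{eq:wick}
    e^{-\theta^2} Z_x = \sum_{k \geq 0} \frac{(-\gamma)^k}{k!} \sum_{y_1, \dots, y_k \geq x} \det \big[ J_{y_i},\, K_0(y_i,y_1), \dots, K_0(y_i,y_k) \big]_{i=0}^k = \tau q.
\end{equation}

We will also use the standard bound
\begin{equation} \label{eq:bes}
    |J_y| \leq C \theta^{-1/3} \min\big(1, e^{-(y-2\theta)/\theta^{1/3}}\big), \qquad \theta \geq 1.
\end{equation}
It follows from Bessel's integral, by van der Corput's lemma on $|z| = 1$ and by taking absolute values on $|z| = \exp(\theta^{-1/3})$.

\paragraph{Asymptotics for small $\gamma$.} Write $1 - \gamma = u^2$ and $u = e^{\im\pi\beta}$, with $\beta$ near $0$.

\begin{lem} \label{lem:small}
As $\Lambda \to \infty$, uniformly for $\beta$ in a fixed complex neighborhood of $0$,
\begin{align}
    \tau &= e^{2\im\beta\Phi} \Lambda^{-\beta^2} G(1+\beta) G(1-\beta) \big(1 + O(\Lambda^{-1/4})\big), \label{eq:tau} \\
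    q &= \frac{e^{-\im\pi\beta/2}}{\sqrt{4\pi\theta\sin\alpha}} \Big( \sum_{\pm} \Gamma(1 \pm \beta) \Lambda^{\mp\beta} e^{\pm\im(\Phi - \pi/4)} + O(\Lambda^{-1/4}) \Big). \label{eq:q}
\end{align}
\end{lem}

For $x = 0$ and imaginary $\beta$, formula~\eqref{eq:tau} is known. Indeed, by Moriya--Nagao--Sasamoto~\cite{mns}, $\tau$ then equals $\det(1 - \gamma K_{\mathrm{Be}})$ on $L^2(0,4\theta^2)$, where $K_{\mathrm{Be}}$ is the hard edge Bessel kernel of order $0$. By Bothner--Its--Prokhorov~\cite[(1.35)]{bip}, see also~\cite[Theorem 1.1]{cha}, this determinant is
\begin{equation} \label{eq:bip}
    e^{4\im\beta\theta} (8\theta)^{-\beta^2} G(1+\beta) G(1-\beta) (1 + o(1)), \qquad \beta \in \im\mathbb{R}.
\end{equation}
We use~\eqref{eq:bip} only to identify one constant.

\begin{proof}
\emph{Step 1: a Riemann--Hilbert problem} (compare~\cite{bdr}). Let $\varphi(z) = z^{-x} e^{\theta(z-1/z)} = \sum_k J_{x+k} z^k$ and $\sigma_3 = \operatorname{diag}(1,-1)$. We seek a matrix $Y$, holomorphic off the unit circle with $Y(\infty) = I$, whose inner and outer boundary values satisfy
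\[
    Y_+ = Y_- V, \qquad V = \varphi^{\sigma_3/2} V_0\, \varphi^{-\sigma_3/2}, \qquad V_0 = \mat{1-\gamma}{-\gamma}{1}{1}.
\]
Identify $g \in \ell^2(\Z_{\geq 0})$ with $\sum g_a z^a$. Given $g^0$, set $g = (1-\gamma H^2)^{-1} g^0$, $f = -\sum_{a \geq 0} (Hg)_a z^{-a-1}$ and
\[
    X_+ = (f + g/\varphi,\ g), \qquad X_- = (f,\ \gamma\varphi f + g - g^0).
\]
Then $X_+$ contains only nonnegative powers of $z$, $X_-$ only negative ones, and $X_+ = (X_- + (0,g^0)) V$. The choice $g^0 = 1$ gives the second row of $Y$. The choice $g^0 = -\gamma \mathbf{j}$ gives the first row, equal to $(1 + f + g/\varphi,\, g)$ inside and $(1+f,\, \gamma\varphi(1+f) + g)$ outside. So $Y$ exists. By Liouville's theorem it is unique and has determinant $1$. Moreover
\begin{equation} \label{eq:Y0}
    Y_{12}(0) = -\gamma q, \qquad Y_{22}(0) = \big( (1-\gamma H^2)^{-1} \big)_{00}.
\end{equation}

For general $g^0$ we have $X_+ Y_+^{-1} - X_- Y_-^{-1} = (0,g^0) Y_-^{-1}$. By Cauchy's formula, the map $g^0 \mapsto g - g^0$ has the smooth kernel $([Y_-(w)^{-1} Y_+(z)]_{22} - 1)/(w-z)$ with respect to $\dx w/(2\pi\im)$. This kernel maps all of $L^2$ into the Hardy space, so its integral over the diagonal is the trace of the map, namely $-\gamma\partial_\gamma \log\tau$. Since $Y_+^{-1} Y_+'$ is holomorphic in the disc, we obtain
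\begin{equation} \label{eq:diff}
    \gamma\partial_\gamma \log\tau = \frac{1}{2\pi\im} \oint F(z)\, \dx z, \qquad F = \varphi^{-1} [Y_+^{-1} Y_+']_{12}.
\end{equation}

\emph{Step 2: steepest descent.} In Steps 2 and 3, $\gamma \neq 0$ is real and small. Then $\beta$ is imaginary and $Y(\bar z) = \overline{Y(z)}$. We follow Deift--Zhou~\cite{dz}. Note that $\Lambda \asymp \theta\alpha^3$.

Write $z = e^{\im v}$, so that $\varphi = e^{\im(2\theta\sin v - xv)}$ is stationary at $v = \pm\alpha$. Let $\Sigma_1$ be the arc $|v| < \alpha$ and $\Sigma_2$ the complementary arc. With $\kappa = -\gamma/(1-\gamma)$ we have $V_0 = (C_1^-)^{-1} (1-\gamma)^{\sigma_3} C_1^+ = (C_2^-)^{-1} C_2^+$, where
\[
    C_1^+ = \mat{1}{\kappa}{0}{1}, \quad C_1^- = \mat{1}{0}{-u^{-2}}{1}, \quad C_2^+ = \mat{1}{0}{1}{1}, \quad C_2^- = \mat{1}{\gamma}{0}{1}.
\]
Fix a small $\varepsilon > 0$. Open lenses with lips $v = a \pm \im\varepsilon \big| |a| - \alpha \big|$, $|a| \leq \pi$, and take discs $|v \mp \alpha| < \varepsilon\alpha$. Let $\mathbf{C}$ equal $C_j^+$ in the inner half of the lens around $\Sigma_j$, $C_j^-$ in the outer half, and $I$ elsewhere. At $v = a + \im a'$ we have $\log|\varphi| = -2\theta(\cos a \sinh a' - a' \cos\alpha)$. So on the lips, outside the discs,
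\begin{equation} \label{eq:lips}
    \varphi^{\sigma_3/2} \mathbf{C} \varphi^{-\sigma_3/2} = I + O\big(e^{-c\theta(|a|+\alpha)^3}\big).
\end{equation}

The diagonal jump is solved by $\delta(z) = \big( (z - e^{\im\alpha})/(z - e^{-\im\alpha}) \big)^\beta$, cut along $\Sigma_1$, with $\delta(\infty) = 1$. The functions $\delta^{\pm1}$ are bounded, and
\[
    \delta(0) = e^{2\im\alpha\beta}, \qquad \delta(e^{\im v}) = e^{\im\alpha\beta} \Big( \sin\tfrac{v-\alpha}{2} \Big/ \sin\tfrac{v+\alpha}{2} \Big)^{\beta} \quad (\alpha < v < 2\pi - \alpha).
\]
In the upper disc define $\zeta \sim \sqrt{2\theta\sin\alpha}\,(v-\alpha)$ by $\varphi = e^{\im\Phi - \im\zeta^2/2}$. On its boundary $|\zeta| \asymp \Lambda^{1/2}$. The function $E = e^{\im\Phi/2} \delta\, \zeta^{-\beta}$ is holomorphic there, with
\begin{equation} \label{eq:E}
    E^{\pm1} = O(1), \qquad E'/E = O(1/\alpha), \qquad E(e^{\im\alpha})^2 = e^{\im\Phi + 2\im\alpha\beta} \Lambda^{-\beta}.
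\end{equation}

The local model is the parabolic cylinder parametrix of~\cite{its, dz}. Write $\omega^a = e^{\im\pi a/4}$ and $d_a^{(l)}(\zeta) = \omega^{-la} D_a(\omega^l \zeta)$, where $D_a$ is Weber's function. Let $k_{12} = -\gamma\, \omega^{1-2\beta} \Gamma(1+\beta)/\sqrt{2\pi}$ and $k_{21} = -\im\beta/k_{12}$. Define $P = P_\pm$ for $\pm\Imm\zeta > 0$ by
\[
    P_+ = \mat{d_\beta^{(-3)}}{k_{12} d_{-\beta-1}^{(-1)}}{k_{21} d_{\beta-1}^{(-3)}}{d_{-\beta}^{(-1)}}, \qquad
    P_- = \mat{d_\beta^{(1)}}{k_{12} d_{-\beta-1}^{(3)}}{k_{21} d_{\beta-1}^{(1)}}{d_{-\beta}^{(3)}}.
\]
Both solve $P' = \im \left( \begin{smallmatrix} -\zeta/2 & k_{12} \\ -k_{21} & \zeta/2 \end{smallmatrix} \right) P$. From $D_a(0) = 2^{a/2} \sqrt\pi/\Gamma(\frac{1-a}{2})$ one finds
\begin{equation} \label{eq:P0}
    P_-(0) = \omega^{-\beta} \mat{D_\beta(0)}{0}{0}{D_{-\beta}(0)} \mat{1}{u(1-u)}{-1/(1+u)}{u}
\end{equation}
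and $P_+(0) = P_-(0) V_0$. Hence $P_+ = P_- V_0$ identically. The asymptotics of $D_a$ give the differentiable expansion
\begin{equation} \label{eq:Pinf}
    P(\zeta) = \left( I + \frac1\zeta \mat{0}{k_{12}}{k_{21}}{0} + O(\zeta^{-2}) \right) \zeta^{\beta\sigma_3} e^{-\im\zeta^2\sigma_3/4}\, \mathbf{C}.
\end{equation}

Define $R$ by $Y\varphi^{\sigma_3/2} = R\, \delta^{\sigma_3} \varphi^{\sigma_3/2} \mathbf{C}$ outside the discs, by $Y\varphi^{\sigma_3/2} = R\, E^{\sigma_3} P(\zeta)$ in the upper disc, and by conjugation symmetry in the lower disc. Then $R$ jumps only on the lips outside the discs, where~\eqref{eq:lips} applies, and on the two circles. On the upper circle the jump is the first factor of~\eqref{eq:Pinf} conjugated by $E^{\sigma_3}$, which is $I + O(\Lambda^{-1/2})$. The circles have length $O(\alpha)$. The contour consists of boundedly many uniformly Lipschitz arcs, so its Cauchy operator is bounded uniformly in $\alpha$. The small norm theory therefore gives, on $|z| = 1$,
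\begin{equation} \label{eq:R}
    R = I + O(\Lambda^{-1/2}), \qquad R' = O\big( \Lambda^{-1/2} \alpha/(\alpha + |v|)^2 \big).
\end{equation}
One residue at each stationary point gives
\[
    R_{12}(0) = 2 \operatorname{Re} \frac{-\im k_{12} E(e^{\im\alpha})^2}{\sqrt{2\theta\sin\alpha}} + O(|\gamma| \alpha/\Lambda).
\]
Here and below, errors in $(1,2)$ entries carry a factor $\gamma$, because all the estimates survive the diagonal conjugation that divides these entries by $\gamma$. As $Y(0) = R(0) \delta(0)^{\sigma_3}$, we obtain~\eqref{eq:q} for real $\gamma$, with $O(\Lambda^{-1/2})$ in place of $O(\Lambda^{-1/4})$.

\emph{Step 3: the determinant.} By symmetry, \eqref{eq:diff} equals $\pi^{-1} \Imm \int F \dx z$ over the upper half circle. Outside the disc, the definition of $R$ gives
\[
    F = \kappa \left( \varphi'/\varphi + 2\delta'/\delta \right) \mathbf{1}_{\Sigma_1}
\]
up to a term containing $R'$. Inside the disc, up to such a term,
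\[
    F = \zeta'\, [P_+^{-1} P_+']_{12} + (E'/E)\, [P_+^{-1} \sigma_3 P_+]_{12}.
\]
By~\eqref{eq:R} the terms containing $R'$ integrate to $O(|\gamma| \Lambda^{-1/2})$. By~\eqref{eq:Pinf}, for real $\zeta$,
\begin{align*}
    [P_+^{-1} \sigma_3 P_+]_{12} &= 2\kappa \mathbf{1}_{\zeta<0} + O\big( |\gamma|/(1+|\zeta|) \big), \\
    [P_+^{-1} P_+']_{12} &= -\im\kappa\zeta \mathbf{1}_{\zeta<0} + 2\kappa\beta\zeta^{-1} \mathbf{1}_{\zeta<-1} + F_0(\zeta),
\end{align*}
where $F_0 = O(|\gamma|/(1+\zeta^2))$ depends only on $\gamma$ and $\zeta$. Now $\varphi'/\varphi = -\im\zeta\zeta'$ and $\delta'/\delta = E'/E + \beta\zeta'/\zeta$. The integral of $\varphi'/\varphi$ from $1$ to $e^{\im\alpha}$ is $\im\Phi$. The integral of $\delta'/\delta$ from $1$ to the point $\zeta = -1$ is $-\frac\beta2 \log\Lambda + O(\Lambda^{-1/2})$. Therefore
\[
    \int F \dx z = \kappa(\im\Phi - \beta\log\Lambda) + \int_{\mathbb{R}} F_0\, \dx\zeta + O(|\gamma| \Lambda^{-1/2} \log\Lambda).
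\]
Since $\gamma\partial_\gamma = \kappa\,\partial_\beta/(2\pi\im)$, integration from $\beta = 0$ gives
\[
    \log\tau = 2\im\beta\Phi - \beta^2 \log\Lambda + c_0(\beta) + O(\Lambda^{-1/3}),
\]
with $c_0$ independent of $\theta$ and $x$. By~\eqref{eq:bip}, $e^{c_0(\beta)} = G(1+\beta) G(1-\beta)$.

\emph{Step 4: complex $\beta$.} By~\eqref{eq:bes}, for complex $|\gamma| \leq 1/2$ we have $|\log\tau| \leq C \Tr H^2 \leq C\Lambda^{4/3}$ and $|q| \leq |J_x| + C\|\mathbf{j}\|^2 \leq C\alpha\Lambda^{1/3}$. So the error in $\log\tau$ and the error term in~\eqref{eq:q} are holomorphic and $O(\Lambda^C)$ on a fixed disc around $\beta = 0$. They are $O(\Lambda^{-1/3})$ on its imaginary diameter. By the two constants theorem they are $O(\Lambda^{-1/4})$ on a smaller disc.
\end{proof}

\paragraph{The phase of $T$.} Let $x = 0$. By Cauchy--Binet, $X(\lambda) \cap \Z_{\geq0}$ takes the value $X$ with $\P_0$-probability $e^{-\theta^2} \det (L^2)_{X,X}$. So $L^2(1+L^2)^{-1}$ and $H^2$ have the same principal minors. With~\eqref{eq:Y0} this gives
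\begin{equation} \label{eq:prod}
    T(\theta;\im u)\, T(\theta;-\im u) = e^{\theta^2} \tau, \qquad p := Y_{22}(0) = \big( (1+L^2)(1+u^2L^2)^{-1} \big)_{00}.
\end{equation}
To separate the two factors we evaluate $Y$ at a stationary point, as is done for total integrals of Painlev\'e functions in~\cite{bbdi}.

\begin{lem} \label{lem:phase}
Uniformly for small imaginary $\beta \neq 0$, as $\theta \to \infty$,
\begin{equation} \label{eq:phase}
    \frac{T(\theta;\im u)}{T(\theta;-\im u)} = e^{2\im\theta} (4\theta)^{-\beta}\, \frac{\Gamma(\frac{1+\beta}{2})}{\Gamma(\frac{1-\beta}{2})} \big( 1 + O(\theta^{-1/2}) \big).
\end{equation}
\end{lem}

\begin{proof}
Taking entries with a negative index to be zero, we have
\[
    L(a-1,b) + L(a,b-1) = \mathbf{e}_a \mathbf{e}_b - \mathbf{1}_{a=b=0}, \qquad L(a+1,b) + L(a,b+1) = L(a,0) L(0,b).
\]
If $Lg = \ell g$ with $g$ real, the quadratic forms of both left sides at $g$ equal $2\ell \sum g_a g_{a+1}$. Hence $\langle \mathbf{e}, g \rangle^2 = (1+\ell^2) g_0^2$. Summing over an eigenbasis and using~\eqref{eq:prod},
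\begin{equation} \label{eq:ode}
    \partial_\theta \log \frac{T(\theta;\im u)}{T(\theta;-\im u)} = 2\im u \langle \mathbf{e}, (1+u^2L^2)^{-1} \mathbf{e} \rangle = 2\im u p.
\end{equation}

Let $\Psi = Y e^{\theta(z-1/z)\sigma_3/2}$, $\Omega = \left( \begin{smallmatrix} 0 & -\gamma u^2 \\ 1 & 0 \end{smallmatrix} \right)$ and $\Delta = \operatorname{diag}(1,-u^2)$. One checks that $\Omega V(-z) \Omega^{-1} u^{2\sigma_3} = V(z)$ and that $V_0 \Delta V_0$ is diagonal. Uniqueness of $Y$ then gives
\[
    Y_-(z) = \Omega Y_-(-z) \Omega^{-1}, \quad Y_+(z) = \Omega Y_+(-z) \Omega^{-1} u^{2\sigma_3}, \quad \Psi_+(-1/z) \Delta = Y(0) \Delta \Psi_-(z).
\]
Write $Y = I + Y_1/z + \cdots$ at infinity. The first identity shows that $[Y_1,\sigma_3]$ is a multiple of $\Omega$. The second shows that $Y(0) = \left( \begin{smallmatrix} u^2p & -\gamma q \\ q & p \end{smallmatrix} \right)$. The vector $(u^2+u, 1)^T$ is an eigenvector of $V_0\Delta$ with eigenvalue $u$. So the third identity, at $z = \im$, shows that
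\[
    w = \Psi_-(\im)\, (u^2+u,\, 1)^T \qquad \text{satisfies} \qquad Y(0) \Delta w = u w.
\]

The jump of $\Psi$ is constant, so by Liouville's theorem
\[
    2\, \partial_\theta \Psi\, \Psi^{-1} = z\sigma_3 + [Y_1,\sigma_3] - z^{-1} Y(0) \sigma_3 Y(0)^{-1}.
\]
Using $\det Y(0) = 1$, the right side at $z = \im$ equals $2\im p\, Y(0)\Delta + [Y_1,\sigma_3]$. Thus $\partial_\theta w - \im u p\, w$ is a multiple of $\Omega w$. The flow of $\Omega$ preserves $Q(w) = w_1^2 + \gamma u^2 w_2^2$, so $\partial_\theta Q(w) = 2\im u p\, Q(w)$. At $\theta = 0$ we have $\Psi_- = I$ and $Q(w) = 2u^2(1+u)$. By~\eqref{eq:ode}, the left side of~\eqref{eq:phase} is exactly $Q(w)/(2u^2(1+u))$.

Finally, \eqref{eq:P0} and~\eqref{eq:R} give $w = (2u\,\omega^{-\beta} D_\beta(0) E(\im),\, 0)^T + O(\theta^{-1/2})$. By~\eqref{eq:E}, $E(\im)^2 = u\, e^{2\im\theta} (8\theta)^{-\beta}$. The quotient is thus asymptotic to $e^{2\im\theta} (8\theta)^{-\beta} D_\beta(0)^2/\cos(\pi\beta/2)$, which is~\eqref{eq:phase}.
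\end{proof}

\paragraph{Proof of Theorem~\ref{thm:pois}.} The next lemma moves the asymptotics to positive $t$.

\begin{lem} \label{lem:prop}
Let $F = F_\Lambda$ satisfy~\eqref{eq:rr}, with $F(1) > 0$. Let $\Pi = \Pi_\Lambda$ be a real quadratic polynomial with $\Pi'' = O(\log\Lambda)$, and let $a$ be a fixed holomorphic function on $\{|\Imm h| < \pi\}$. Suppose that
\[
    F(e^h) = e^{\Pi(h) + a(h)} \big( 1 + O(\Lambda^{-c}) \big)
\]
on a horizontal segment $[h_0,h_1]$ with $0 < |\Imm h_0| < \pi$. Then the same holds on every compact subset of the strip, with a smaller $c > 0$.
\end{lem}

\begin{proof}
Let $g(h) = \log F(e^h)$, which is holomorphic in the strip. A factor $1 - p + pe^h$ contributes $p(1-p)e^h/(1-p+pe^h)^2$ to $g''$ and $p(1-p) \Imm e^h/|1-p+pe^h|^2$ to $\Imm g'$. On compact sets $|1-p+pe^h| \asymp 1$ uniformly in $p$, and $\Imm e^h$ has constant sign on the segment. Summing over factors and passing to the limit gives, on compact sets,
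\[
    |g''(h)| \leq C\, |\Imm (g(h_1) - g(h_0))| = O(\log\Lambda).
\]
The last bound holds because the linear part of $\Pi$ contributes a real number to the difference.

For a suitable integer $j$, the function $g - \Pi - a - 2\pi\im j$ is $O(\Lambda^{-c})$ on the segment. Its second derivative is $O(\log\Lambda)$ on compact sets, and hence so is the function itself. Apply the two constants theorem in a rectangle with the segment removed.
\end{proof}

For~\eqref{eq:Z}, let $\beta$ run over a short segment on which $\operatorname{Re}\beta$ is a small positive constant. Then the term with $\Lambda^{\beta}$ dominates in~\eqref{eq:q}, with a power saving. Put $b = \beta - \frac12$ and $h = 2\pi\im b$, so that $e^h = \gamma - 1 = t$. By~\eqref{eq:wick} and Lemma~\ref{lem:small},
\[
    e^{-\theta^2} Z_x = \frac{e^{2\im b\Phi - \im\pi b/2} \Lambda^{1/4 - b^2}}{\sqrt{4\pi\theta\sin\alpha}}\, G(\tfrac32+b) G(\tfrac32-b) \big( 1 + O(\Lambda^{-c}) \big).
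\]
This is~\eqref{eq:Z} on a horizontal segment, and Lemma~\ref{lem:prop} extends it to the strip.

For~\eqref{eq:T}, take $\beta$ imaginary and put $b = \frac\beta2 + \frac14$, $h = 2\pi\im b$, so that $e^h = \im u$. Multiplying~\eqref{eq:prod} by~\eqref{eq:phase} and using~\eqref{eq:tau},
\[
    T(\theta;e^h)^2 = e^{\theta^2 + 8\im b\theta} (8\theta)^{1/4 - 4b^2}\, 2^{2b - 1/2} G(\tfrac12+2b) G(\tfrac32-2b) \frac{\Gamma(\frac14+b)}{\Gamma(\frac34-b)} \big( 1 + O(\theta^{-c}) \big).
\]
By $G(1+z) = \Gamma(z) G(z)$ and the duplication formula for $\Gamma$, the factor independent of $\theta$ is $\A(h)^2$. Apply Lemma~\ref{lem:prop} to $T^2$ and take the square root that is positive for real $h$. \qed

\paragraph{A Fourier bound.} We attach three statistics to $\lambda$. In the matching case let $S = |\lambda|$, $D = d(\lambda)$ and $W = (S-D)/2$. In the chessboard case let $S = |\lambda| + |\mu|$, $D = r(\lambda)$ and $W = |\lambda| = (S-x)/2$. In both point processes, $W$ is the sum of the positions of the points, up to a constant. Also $D = \sum \chi(y)$, with $\chi = 1$ and $\chi = \mathbf{1}_{y > x}$ respectively.

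\begin{lem} \label{lem:fourier}
Let $\theta \to \infty$. Suppose that under $\P_{\theta,t}$ we have $\Var W = O(\theta^2)$, and that for some fixed $A$ the event $\mathcal{E} = \{ |\lambda| \geq \theta^2/2,\ \lambda_1 \leq A\theta,\ \lambda_1' \leq A\theta \}$ has probability tending to $1$. Then, for $|\xi|, |\eta| \leq \pi$,
\begin{equation} \label{eq:fourier}
    \big| \E\, e^{\im(\xi W + \eta D)} \big| \leq C \exp\big( -c|\xi|\theta - c|\eta| \sqrt{\Var D} \big).
\end{equation}
\end{lem}

\begin{proof}
In the chessboard case we work with the ensemble~\eqref{eq:ope} for large $N$, and then let $N \to \infty$. In both cases the kernel $K$ is real symmetric and trace class, with $0 \leq K \leq 1$. Put
\[
    \|f\|^2 = \Var \sum f(y) = \sum_a |f(a)|^2 (K-K^2)(a,a) + \sum_{a<b} |f(a) - f(b)|^2 K(a,b)^2.
\]
Take $f = e^{\im(\xi y + \eta\chi)} - 1$ and $M = 1 + \sqrt K f \sqrt K$. The left side of~\eqref{eq:fourier} is $|\det M|$. As $-2\operatorname{Re} f = |f|^2$, we have
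\[
    |\det M|^2 \leq \exp\big( -\Tr(1 - M^*M) \big) = \exp(-\|f\|^2).
\]
The triangle inequality, applied termwise in the formula for $\|\cdot\|$, gives
\[
    \|f\| \geq \|e^{\im\eta\chi} - 1\| - \|e^{\im\xi y} - 1\| \geq \tfrac2\pi |\eta| \sqrt{\Var D} - |\xi| \sqrt{\Var W}.
\]
Since $\|f\|^2 \geq \|f\| - 1$, it now suffices to prove
\begin{equation} \label{eq:goal}
    \|f\|^2 \geq c|\xi|\theta \qquad \text{when } |\xi|\theta \geq 1.
\end{equation}
Let $I$ be the set of integers in $[\theta/2 - 1, A\theta]$ in the matching case, and in $[-A\theta - 1, -1]$ in the chessboard case. Then $\chi$ is constant on $I$. We need two properties of $K$ on $I$.

\emph{First, $K$ is integrable.} There are vectors $\mathbf{v}_a \in \mathbb{R}^2$ and a function $\ell$, with $1 \leq \ell(a+1) - \ell(a) \leq C$ on $I$, such that
\[
    (\ell(a) - \ell(b)) K(a,b) = \det(\mathbf{v}_a, \mathbf{v}_b).
\]
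In the chessboard case this is the Christoffel--Darboux formula, with $\ell(a) = a$. In the matching case take $\ell(a) = (a + \frac12)^2/\theta$ (compare~\cite{pet}). Then $[\ell, L](a,b) = (a-b) \mathbf{e}_a \mathbf{e}_b$ is antisymmetric of rank two, and hence so is $[\ell,K] = t(1+tL)^{-1} [\ell,L] (1+tL)^{-1}$.

\emph{Second, $\sum_{a, a+1 \in I} K(a,a+1) \geq c\theta$.} We have
\begin{equation} \label{eq:hop}
    K(a,a+1) \geq \frac12 \sum_{X \not\ni a, a+1} \sqrt{\P(X \cup \{a\})\, \P(X \cup \{a+1\})}.
\end{equation}
For an orthogonal polynomial ensemble this is an equality without the $\frac12$, by Cauchy--Binet, because the two Vandermonde determinants have the same sign. In the matching case, $T \cdot K(a,a+1)$ is the sum over $X$ of the minors of $tL$ with rows $(a,X)$ and columns $(a+1,X)$. Cauchy's determinant then gives equality with $\sqrt{(2a+1)(2a+3)}/(2a+2)$ in place of $\frac12$.

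Let $p_\lambda(j) = s_{\lambda+\square}/(\theta s_\lambda)$, where $\square$ is an addable box of content $j$. This is Kerov's transition measure, a probability measure of mean $0$ and variance $|\lambda|$~\cite{ker}. Moving a point from $a$ to $a+1$ within $I$ multiplies the probability by at least $\theta^2 p_\lambda(a+1)^2/2$. This follows from~\eqref{eq:ope} in the chessboard case and from Cauchy's determinant in the matching case.

On $\mathcal{E}$, the measure $p_\lambda$ is supported in $[-A\theta, A\theta]$ and has variance at least $\theta^2/2$. So it gives mass at least $1/(4A^2)$ to $\{j < 0\}$. If $\lambda = \lambda'$ it is symmetric, and gives mass at least $1/(8A^2)$ to $\{j \geq \theta/2\}$. Summing~\eqref{eq:hop} proves the second property.

Now choose a parity class of pairs $\{a,a+1\} \subset I$ that carries at least half of this sum. These pairs are disjoint. Group them into consecutive blocks $U$ of at most $\max(1, \lfloor 1/|\xi| \rfloor)$ pairs, using $O(|\xi|\theta)$ blocks. Within a block $|f(a) - f(b)| \geq c|\xi|\, |\ell(a) - \ell(b)|$. Let $\mathbf{G}_U = \sum_{a \in U} \mathbf{v}_a \mathbf{v}_a^T$. Cauchy--Binet and Minkowski's determinant inequality give
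\[
    \|f\|^2 \geq c\,\xi^2 \sum_U \det \mathbf{G}_U, \qquad \sqrt{\det \mathbf{G}_U} \geq \sum_{\text{pairs in } U} |\det(\mathbf{v}_a, \mathbf{v}_{a+1})|.
\]
So $\sum_U \sqrt{\det \mathbf{G}_U} \geq c\theta$. By Cauchy--Schwarz, $\sum_U \det \mathbf{G}_U \geq c\theta/|\xi|$. This proves~\eqref{eq:goal}.
\end{proof}

We record when the conditions on $\lambda_1$ and $\lambda_1'$ hold, for bounded $t$. In the matching case they always do with $A = 3$, since $K(a,a) \leq tL(a,a)$. In the chessboard case let $\mathcal{T} = \{\max(\lambda_1, \lambda_1') > A\theta\}$. Counting increasing subsequences gives $\P_0(\lambda_1 \geq k) \leq \theta^{2k}/k!^2$, so $\P_0(\mathcal{T}) \leq 2(e/A)^{2A\theta}$ for $A \geq e$. Since $r(\lambda)^2 \leq |\lambda|$, we also have $\E_0\, t^{4r} \leq \exp(t^4 \E_0\, r) \leq \exp(t^4\theta)$. The map $\lambda \mapsto \mu$ is injective, so H\"older's inequality gives
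\begin{equation} \label{eq:tail}
    \P_{\theta,t}(\mathcal{T}) \leq Z_x^{-1} e^{\theta^2}\, \P_0(\mathcal{T})^{1/4} \big( \E_0\, t^{4r} \big)^{1/4}.
\end{equation}
This tends to $0$ for large $A$ whenever $Z_x \geq e^{\theta^2 - C\theta}$.

\paragraph{Proofs of Theorems~\ref{thm:match} and~\ref{thm:bulk}.} We use exponential tilting, as in the theory of mod-Gaussian convergence~\cite{fmn}. Take $\theta^2 = n$ and $S_0 = n$ in the matching case, and $\theta^2 = (m+n)/2$ and $S_0 = m+n$ in the chessboard case. Let $D_0$ be $n-2k$ or $m-k$ respectively. Let $h$ and $\sigma$ be as in the theorems, and $t = e^h$. Passing to subsequences, we may assume that $h$ and $\alpha$ converge.

With $F = T$ or $Z_x$, we have
\[
    \E\, e^{\xi S/\theta + \eta D/\sigma} = F(\theta e^{\xi/\theta};\, t e^{\eta/\sigma}) \big/ F(\theta;t).
\]
Replacing $\theta$ by $\theta + O(1)$ at fixed $x$ changes each of $\log\Lambda$, $\log\sin\alpha$ and $\partial_\theta\Phi = 2\sin\alpha$ by $o(1)$, because $2\theta - x \to \infty$. So by Theorem~\ref{thm:pois} the moment generating function of $((S-S_0)/\theta,\, (D-D_0)/\sigma)$ converges. The limit is that of two independent normal variables, the second standard. The first has mean $2h/\pi$ and variance $2$ in the matching case, and mean $2h\sin\alpha/\pi$ and variance $4$ in the chessboard case.

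In particular $\Var W = O(\theta^2)$, $\Var D \sim \sigma^2$, and $|\lambda|/\theta^2 \to 1$ in probability. By~\eqref{eq:Z} and~\eqref{eq:tail}, Lemma~\ref{lem:fourier} applies. It lets us use dominated convergence in the Fourier inversion formula for $(W,D) \in \Z^2$. As $(S,D)$ lies in a coset of a lattice of index $2$, we obtain
\begin{equation} \label{eq:llt}
    \P_{\theta,t}(S = S_0, D = D_0) \sim \frac{2}{\sqrt{2\pi}\,\sigma\theta} \times
    \begin{cases}
        (4\pi)^{-1/2} e^{-h^2/\pi^2} & \text{for } M_n, \\
        (8\pi)^{-1/2} e^{-h^2\sin^2\alpha/(2\pi^2)} & \text{for } M_{m,n}.
    \end{cases}
\end{equation}
The lemma also bounds every point probability of $(S,D)$ by $C/(\sigma\theta)$.

By~\eqref{eq:gf}, the left side of~\eqref{eq:llt} is $b_k\, \theta^{S_0} t^{D_0}$ divided by $n!\,T$ or by $m!\,n!\,Z_x$. Theorem~\ref{thm:pois} and Stirling's formula now give the stated formulas for $b_k$, with $B$ replaced by its claimed asymptotic value $B^*$. They hold uniformly for bounded $h$, since the sequence was arbitrary.

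The degrees with $|h| \leq 1$ form a Riemann sum for a Gaussian integral and contribute $(1+o(1)) B^*$. For $|h| > 1$, the bound on point probabilities at $t = e^{\pm1}$ gives $b_k \leq C B^* e^{\sigma^2/2 - |h|\sigma^2}$. These terms sum to $O(B^* e^{-\sigma^2/2})$. Hence $B \sim B^*$. \qed

\paragraph{Proof of Theorem~\ref{thm:edge}.} Suppose first that $s_{m,n} \to s$, and take $\theta^2 = (m+n)/2$. Then $\theta = \sqrt m + O(1)$ and $(x - 2\theta)/\theta^{1/3} \to s$. Recall that $\theta^{1/3} J_{2\theta + y\theta^{1/3}} \to \Ai(y)$ locally uniformly (see~\cite[Section 4]{boo}). By~\eqref{eq:bes} and Hadamard's inequality we may pass to the limit in the series~\eqref{eq:wick}:
\[
    \theta^{1/3} e^{-\theta^2} Z_x(\theta;t) \to \D(s;t), \qquad \text{locally uniformly in } t \in \mathbb{C}.
\]
So $\D(s;t)$ has nonnegative Taylor coefficients, and it is positive for $t \geq 0$. The limit is unchanged if $\theta$ is replaced by $\theta + O(1)$. Hence, for fixed $t > 0$, the moment generating function of $(W-m)/\theta$ tends to that of a standard normal variable. By~\eqref{eq:tail} and Lemma~\ref{lem:fourier} with $\eta = 0$, we get $\P_{\theta,t}(W = m) \sim 1/(\sqrt{2\pi}\,\theta)$. Therefore
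\[
    \sum_r b_{m-r} t^r = \frac{m!\, n!}{\theta^{m+n}}\, Z_x(\theta;t)\, \P_{\theta,t}(W = m) \sim \N \theta^{-1/3} \D(s;t).
\]
The coefficients are nonnegative, so Vitali's theorem extends the convergence to $t \in \mathbb{C}$.

Now suppose that $s_{m,n} \to +\infty$, and take $\theta = \sqrt m$. For $y \geq 2\theta$ the continued fraction for $J_{y+1}/J_y$ shows that $0 < J_{y+1} \leq J_y$. With~\eqref{eq:bes} this gives $\Tr H^2 = o(1)$ and $\|\mathbf{j}\|^2 = o(J_x)$. Since $|q - J_x| \leq C\|\mathbf{j}\|^2$, equation~\eqref{eq:wick} yields
\begin{equation} \label{eq:super}
    Z_x(\theta;t) \sim e^{\theta^2} J_x(2\theta) \qquad \text{for } t = 0, 1, 2,
\end{equation}
also when $\theta$ is replaced by $\theta + O(1)$.

Let $j_{x,k}$ be the positive zeros of the Bessel function of order $x$. Then
\[
    \rho(\theta) := -\tfrac12 \partial_\theta \log\big( \theta^{-x} J_x(2\theta) \big) = \frac{J_{x+1}}{J_x} = \sum_k \frac{4\theta}{j_{x,k}^2 - 4\theta^2}
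\]
is increasing, convex and at most $1$ on $[0,x/2]$. So $\rho' \leq 1/(x/2 - \theta) = o(1)$ within bounded distance of $\sqrt m$. Along subsequences on which $\rho(\sqrt m) \to \rho_0$, the moment generating function of $(W-m)/\theta$ tends to that of a normal variable with mean $-\rho_0$ and variance $1$. This holds for both $t = 1$ and $t = 2$.

It remains to bound $\P_{\theta,t}(\mathcal{T})$. By~\eqref{eq:super}, $r(\lambda) = 0$ with probability tending to $1$. In that case $\mu = (x,\lambda)$, so Pieri's rule and $\rho \leq 1$ give $s_\mu \leq s_\lambda \theta^x/x! \leq e^{2\theta} J_x s_\lambda$. Thus $\P_{\theta,t}(\mathcal{T}) \leq o(1) + Ce^{2\theta} \P_0(\mathcal{T}) \to 0$ for large $A$.

By Lemma~\ref{lem:fourier}, $\theta\, \P_{\theta,t}(W = m)$ has the same positive limit for $t = 1$ and $t = 2$. With~\eqref{eq:super} this gives $\sum_r 2^r b_{m-r} \sim \sum_r b_{m-r}$, and so $b_m \sim B$. Both are then asymptotic to the absolute value of the reduced Euler characteristic, which is the sum in the theorem. \qed

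\section{Concluding remarks} \label{sec:rem}

We have found the total rational Betti numbers of $M_n$ and $M_{m,n}$ to leading order, together with their limiting distribution over degrees. Three comments are in order.

First, Theorems~\ref{thm:match}--\ref{thm:edge} come without rates, and for $M_n$ the convergence is slow. Formula~\eqref{eq:T} is already accurate at $\theta = t = 1$, where it gives $2.484$ against the true value $2.497$. But $B(M_9) = 112$ and $B(M_{10}) = 1216$, while Theorem~\ref{thm:match} gives $267$ and $829$. We expect an oscillating correction of relative order $n^{-1/4}$, coming from $t = -1$, though we have not proved this.

Second, the individual Betti numbers are determined here only within $O(\sigma^2)$ of the central degree. Degrees farther away carry a vanishing share of the homology. Describing them would need Theorem~\ref{thm:pois} for unbounded $h$.

Third, everything above is in characteristic zero. Both families of complexes have torsion~\cite{bouc, sw}, so over a finite field our results give only lower bounds. It would be interesting to know whether the exponents $1/16$ and $-1/8$ depend on the field.

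\end{document}
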